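# Nematic Torques on Moving Particles: When Fluctuations Shorten or Extend Persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute how nematic alignment renormalizes the mass of the polar field in a disordered gas of self-propelled particles. The calculation gives the full first order in the inverse number of neighbors, for any speed, interaction range and translational diffusivity, up to the nematic instability. The correction has no fixed sign: at a given alignment strength, it extends the persistence of slow particles and shortens that of fast ones. Motion also opens a second route to persistence. At any nonzero speed, the correction grows as the inverse distance to the instability, whereas it grows only logarithmically for immobile particles. The persistence of fast particles is therefore a nonmonotonic function of the alignment strength.

---

Self-propelled particles keep their heading for a finite time. This memory sets how strongly they gather at walls and whether they phase separate [1–3]. Since elongated particles tend to align nematically when they meet, it is important to know what such torques do to persistence before any order sets in.

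We address this question for $N$ particles in a periodic square of side $L$, with headings $\mathbf u_i=(\cos\theta_i,\sin\theta_i)$ and dynamics

$$
\dot{\mathbf r}_i=v_0\mathbf u_i+\sqrt{2D_t}\,\boldsymbol\eta_i,\qquad
\dot\theta_i=\frac{\gamma}{n_i}\sum_{|\mathbf r_j-\mathbf r_i|<r_0}\sin 2(\theta_j-\theta_i)+\sqrt{2D_r}\,\zeta_i .\tag{1}
$$

Here $\boldsymbol\eta_i$ and $\zeta_i$ are independent unit white noises, and $n_i$ counts the particles in the sum, including $i$. We choose time units such that $D_r=1$, and write $n=N\pi r_0^2/L^2$ and $\mathrm{Pe}=v_0/(D_rr_0)$. We take $0<\gamma<4$, where the disordered state is linearly stable. The persistence time $\tau$ and the polar mass $\mathfrak m$ are defined from the stationary autocorrelation of the total polarization $\mu=N^{-1/2}\sum_je^{i\theta_j}$:

$$
C(t)=\langle\mu(t)\bar\mu(0)\rangle,\qquad \tau=\frac1{\mathfrak m}=\int_0^\infty\frac{C(t)}{C(0)}\,dt .
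$$

Mean-field theory gives $\mathfrak m=1$. Spera, Duclut, Durand and Tailleur [4] discovered that fluctuations can lower this mass, and showed in simulations that the effect controls boundary accumulation and phase separation. They computed it for immobile, fully connected spins, finding

$$
\mathfrak m\simeq 1-\frac{4\gamma(\gamma-1)}{N(5-\gamma)(13-\gamma)} .\tag{2}
$$

For moving particles they measured the mass, and they proposed that the enhancement of persistence is generic.

Steinhöfel, Boltz and Ihle [5] have since revisited the problem by exact diagonalization. According to Ref. [6], through which we know their work, they found the argument of Ref. [4] incomplete. In the opposite regime of brief binary encounters, collision operators follow from Landau theory [7], including for nematic torques [8], and from scattering theory [6]. Ring kinetic theories [9] and one-loop hydrodynamic calculations [10] have been developed for polar alignment. To our knowledge, the polar mass of model (1) has not been obtained when motion, rotational noise and collective nematic fluctuations all matter.

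In this Letter we obtain it, in the form

$$
\tau=1+\frac{\Sigma}{n}+\dots,\tag{3}
$$

where $\Sigma$ is determined by three linear equations. For $D_t=0$ we show that

$$
\Sigma>0\qquad\text{for small Pe, at fixed }\gamma,\tag{4a}
$$

$$
\Sigma=-\frac{256\,\gamma^2}{189\,\pi^2\,\mathrm{Pe}}+O\!\left(\frac{\ln \mathrm{Pe}}{\mathrm{Pe}^{3/2}}\right)\qquad\text{for large Pe, at fixed }\gamma,\tag{4b}
$$

$$
\Sigma\sim\frac{\mathcal A(\mathrm{Pe})}{4-\gamma},\quad \mathcal A>0,\qquad\text{as }\gamma\to4,\text{ at fixed Pe}>0.\tag{4c}
$$

The enhancement of persistence thus fails for fast particles. It is restored close to the instability, by a mechanism that immobile spins lack.

We first derive Eq. (3) from the system-size expansion [11] about the disordered state, taking $N\to\infty$ before $L\to\infty$. This expansion needs no gradient expansion and no truncation of angular modes. As usual, we do not bound its higher orders. We then prove properties (4a)–(4c) of the coefficient $\Sigma$, with the estimates collected in the Supplemental Material (SM). The fully connected limit, for which we claim no priority, provides an independent check with a rigorous remainder.

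***Polar mass of moving particles.*** Consider the modes

$$
\phi_m(\mathbf k)=N^{-1/2}\sum_je^{im\theta_j-i\mathbf k\cdot\mathbf r_j},
$$

so that $\mu=\phi_1(0)$ and $\bar\phi_m(\mathbf k)=\phi_{-m}(-\mathbf k)$. All are of order one except the constant $\phi_0(0)=\sqrt N$. Each wavevector carries three parameters,

$$
q=v_0k,\qquad \kappa=D_tk^2,\qquad g=\gamma\,w(kr_0),\quad\text{with } w(x)=2J_1(x)/x .
$$

On the angular index we define the matrices

$$
E_{l,m}=|l\rangle\langle m|,\quad M=\sum_m mE_{m,m},\quad T=\sum_mE_{m+1,m},\quad P=E_{2,2}+E_{-2,-2}.
$$

We first replace $n_i$ by $n$, and show below that this leaves the result unchanged. For $\mathbf k$ along the $x$ axis, Itô's formula gives [12]

$$
\dot\phi_m=-(A\phi)_m+\frac{m}{2\sqrt N}{\sum_{\mathbf k'}}'g_{k'}\big[\phi_2(\mathbf k')\phi_{m-2}(\mathbf k-\mathbf k')-\phi_{-2}(\mathbf k')\phi_{m+2}(\mathbf k-\mathbf k')\big]+\xi_m ,\tag{5}
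$$

$$
A=M^2+\kappa+\tfrac{iq}{2}(T+T^\dagger)-gP .
$$

The prime removes the terms containing $\phi_0(0)$, which produce $gP$. The covariation of $\xi_l(\mathbf k)$ and $\xi_m(\mathbf k')$ per unit time is

$$
-2(lm+D_t\,\mathbf k\cdot\mathbf k')\,N^{-1/2}\phi_{l+m}(\mathbf k+\mathbf k').\tag{6}
$$

At leading order the modes are Gaussian, $C(t)=e^{-t}$, and $\bar\mu$ is correlated with no mode other than $\mu$. Write $\mathcal LY=AY+YA^\dagger$. The covariance $S_{lm}=\langle\phi_l\bar\phi_m\rangle$ solves $\mathcal LS=2(M^2+\kappa)$, that is,

$$
S=1+X,\qquad \mathcal LX=2gP.\tag{7}
$$

The first correction involves $\Gamma_{lm}(\mathbf k,t)=\sqrt N\langle\phi_l(\mathbf k,t)\bar\phi_m(\mathbf k,t)\bar\mu(0)\rangle$. Indeed, Eq. (5) for $\mu$ gives

$$
\dot C=-C+\frac1N\sum_{\mathbf k}\frac g2\,(\Gamma_{21}-\Gamma_{32}).\tag{8}
$$

Rotating the axes by $\alpha$ multiplies $\Gamma_{lm}$ by $e^{i(l-m-1)\alpha}$. The two entries in Eq. (8) can therefore be computed with $\mathbf k$ along $x$.

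We next apply Itô's formula to $\phi_l\bar\phi_m$. To leading order, the resulting four-point functions obey Wick's theorem. A quadratic term of Eq. (5), or of its conjugate, then contributes when one of its two factors is $\mu$. This selects $l=3,-1$ in the equation for $\phi_l$, and $m=1,-3$ in the equation for $\bar\phi_m$. Adding the noise term (6), we find for $t>0$

$$
\dot\Gamma=-\mathcal L\Gamma+e^{-t}\big[2(MTM+\kappa T)+BS+S\tilde B\big],\tag{9}
$$

$$
B=\tfrac g2(3E_{3,2}+E_{-1,-2}),\qquad \tilde B=\tfrac g2(E_{2,1}+3E_{-2,-3}).
$$

At $\mathbf k=0$, where $A$ is diagonal, we use these equations only for the two entries in Eq. (8).

The initial value follows from the stationarity of $\langle\phi_l\bar\phi_m\bar\mu\rangle$, in which $\bar\mu$ also evolves. Its linear drift gives $-\Gamma$, and its noise gives $2(MTS-STM)$ by Eq. (6). Its quadratic drift, contracted at $\mathbf k'=\pm\mathbf k$, gives $SVS$, where

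$$
V=\tfrac g2(E_{2,1}-E_{3,2}+E_{-1,-2}-E_{-2,-3}).
$$

Hence

$$
(\mathcal L+1)\Gamma(0)=2(MTM+\kappa T)+BS+S\tilde B+SVS+2(MTS-STM).\tag{10}
$$

We can now restore $n_i$. Expanding $1/n_i$ adds quadratic terms $\phi_0\phi_{\pm2}$ to the equations for $\phi_{\pm2}$. It also adds cubic terms $\phi_0\phi_2\phi_{-1}$ and $\phi_0\phi_{-2}\phi_3$ to the equation for $\mu$. None of these contains a factor $\mu$ to contract with $\bar\mu$, and all other new terms are of higher order. Equations (8)–(10) are thus unchanged.

To simplify them we use $MT-TM=T$ and

$$
2(MTM+\kappa T)=(\mathcal L-1)T+g(PT+TP).
$$

Setting $\Gamma(0)=T+Y$ and $\int_0^\infty\Gamma\,dt=T+W$, we obtain

$$
(\mathcal L+1)Y=Z+SVS+2(MTX-XTM),\qquad \mathcal LW=Y+Z,\tag{11}
$$

$$
Z=g(PT+TP)+BS+S\tilde B .
$$

As a check, $Y=TX+XT$ to first order in $g$, as required when three-body correlations are absent.

Integrating Eq. (8) over time, with $C(0)=1+O(1/N)$, gives $\tau=1+N^{-1}\sum_{\mathbf k}\sigma$, with $\sigma$ defined below. For $L\to\infty$ this is Eq. (3), with

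$$
\boxed{\;\Sigma=\frac12\int_0^\infty\sigma\,x\,dx,\qquad \sigma=\frac g2\,(W_{21}-W_{32}),\qquad x=kr_0.\;}\tag{12}
$$

Equations (7), (11) and (12) are our main result. SM I shows that they are solvable and that $|\sigma|\le C_\gamma g^2$, uniformly in $q$ and $\kappa$. Since $\int_0^\infty w^2x\,dx=2$, the integral converges without any cutoff.

***Slow particles.*** At $q=0$ the matrix $A$ is diagonal. Then $X=aP$ with $a=g/(4+\kappa-g)$, and Eq. (11) gives $Y_{21}=Y_{32}=a$ and

$$
W_{21}=a\,\frac{7+3\kappa/2-g}{5+2\kappa-g},\qquad W_{32}=a\,\frac{11+5\kappa/2-g}{13+2\kappa-g}.
$$

The difference factorizes:

$$
\sigma\big|_{q=0}=\frac{g^2\,(4-\kappa)\,(9+2\kappa-g)}{2\,(4+\kappa-g)(5+2\kappa-g)(13+2\kappa-g)} .\tag{13}
$$

For passive particles, a fluctuation therefore extends persistence if $D_tk^2<4D_r$ and shortens it if $D_tk^2>4D_r$, whatever the coupling.

From now on we set $D_t=0$, so that Eq. (13) is positive whenever $g\neq0$. SM I shows that $\sigma$ is continuous at $q=0$. Dominated convergence in Eq. (12) then proves (4a).

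For fully connected spins only $\mathbf k=0$ contributes, and

$$
\tau=1+\frac{2\gamma^2(9-\gamma)}{N(4-\gamma)(5-\gamma)(13-\gamma)}+O(N^{-3/2}).\tag{14}
$$

SM IV proves this by an independent method, including the remainder. If the mass is defined instead as the late-time decay rate, Eq. (9) gives $1-2\gamma^2(8-\gamma)/[N(4-\gamma)^2(12-\gamma)]$.

Neither definition reproduces Eq. (2), which results from dropping $\dot\Gamma$ and $BS+S\tilde B$ in Eq. (9). These terms are of the same order as those kept. In fact, SM IV shows that $-\dot C/C\le1$ for all $N$ and $t$, which excludes the increase of the mass that Eq. (2) predicts for $0<\gamma<1$.

***Fast particles.*** For large $q$ we represent matrices by kernels, $W(\theta,\theta')=\sum W_{lm}e^{-il\theta+im\theta'}$. Then

$$
\mathcal L=-\partial_\theta^2-\partial_{\theta'}^2+iqb-g(P+P'),\qquad b=\cos\theta-\cos\theta',
$$

where $P'$ acts on the second angle. Let $\Delta=\theta-\theta'$ and $s=(\theta+\theta')/2$, and let $[\,\cdot\,]$ denote the average over both angles. The symmetry established in SM I gives $W_{21}=W_{-1,-2}$ and $W_{32}=W_{-2,-3}$. Therefore

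$$
\sigma=\tfrac12\operatorname{tr}(V^\dagger W)=\tfrac g4[\Phi W],\qquad \Phi=4e^{is}\sin2\Delta\,\sin\tfrac\Delta2 .\tag{15}
$$

The part of $Z$ that is linear in $g$ has kernel

$$
Z_1=g\,e^{-is}\left(3\cos\tfrac{3\Delta}2+5\cos\tfrac{5\Delta}2\right).
$$

Transport dominates $\mathcal L$ except where $b$ vanishes. SM II controls that region and proves

$$
[\Phi W]=\frac1q\lim_{\nu\to0^+}\left[\frac{\Phi Z_1}{\nu+ib}\right]+O\big(|g|\,q^{-3/2}\ln q\big).\tag{16}
$$

The product $\Phi Z_1$ depends only on $\Delta$, while $b=-2\sin s\,\sin(\Delta/2)$. Averaging $1/(\nu+ib)$ over $s$ gives $(\nu^2+4\sin^2\frac\Delta2)^{-1/2}$. The leading term of $\sigma$ is thus

$$
\frac{g^2}{2\pi q}\int_0^\pi\sin2\Delta\left(3\cos\tfrac{3\Delta}2+5\cos\tfrac{5\Delta}2\right)d\Delta
=\frac{g^2}{2\pi q}\left(\frac{24}7-\frac{40}9\right)=-\frac{32g^2}{63\pi q}.\tag{17}
$$

We insert this in Eq. (12), with $q=\mathrm{Pe}\,x$. The range where $q$ is bounded contributes $O(\mathrm{Pe}^{-2})$, and $\int_0^\infty w^2dx=16/(3\pi)$. This proves (4b).

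The leading term describes brief encounters that deflect the particles, which is the regime of Landau theory [7,8]. The error bound shows that collective nematic fluctuations cannot reverse its sign at any fixed $\gamma<4$.

***Approach to the nematic instability.*** We now fix $\mathrm{Pe}>0$ and let $\varepsilon=4-\gamma\to0$. The relevant wavevectors have $x^2$ of order $\varepsilon$, so that $4-g\simeq\varepsilon+x^2/2$ and $q^2$ are both of order $\varepsilon$. Three modes are then slow: the density $|0\rangle$ and the nematic modes $|\pm\rangle=(|2\rangle\pm|{-2}\rangle)/\sqrt2$. All others relax at rates of order one or larger.

Let $\Pi$ project on these three modes, and let $c=(T+T^\dagger)/2$. Perturbation theory [13] shows that the slow invariant subspace of $A$ is the range of

$$
J=\Pi-iqM^{-2}c\,\Pi+O(\varepsilon).
$$

On this subspace $A$ acts as $G=(4-g)P+q^2\,\Pi cM^{-2}c\,\Pi$, up to $O(\varepsilon^{3/2})$. Put $p=q^2/4$ and $\beta=4-g+10p/9$. On $|-\rangle$, $G$ equals $\beta$, and the solution of $G\mathcal X+\mathcal XG=8P$ equals $4/\beta$. In the basis $(|+\rangle,|0\rangle)$, the remaining blocks are

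$$
G_2=\begin{pmatrix}\beta&\sqrt2p\\ \sqrt2p&2p\end{pmatrix},\qquad
\mathcal X_2=\frac{4}{(\beta+2p)(\beta-p)}\begin{pmatrix}\beta+p&-\sqrt2p\\-\sqrt2p&p\end{pmatrix}.
$$

Since $\Pi V\Pi=0$, the polarization of immobile particles does not couple to pairs of slow modes. Self-propulsion creates such a coupling. We have $J^\dagger VJ=\mathcal V+O(\varepsilon)$, with

$$
\mathcal V=-iq\left(|e\rangle\langle-|+|-\rangle\langle e|+\frac{\Omega}{\sqrt2}\right),
$$

$$
|e\rangle=\tfrac{10}9|+\rangle+\tfrac1{\sqrt2}|0\rangle,\qquad \Omega=|+\rangle\langle0|-|0\rangle\langle+| .
$$

The inverse of $\mathcal L$ is $O(1/\varepsilon)$ on the slow–slow block and $O(1)$ on the other blocks. Thus $X\simeq J\mathcal XJ^\dagger$. In Eq. (11), $SVS$ is of order $\varepsilon^{-3/2}$, while the other sources are $O(\varepsilon^{-1})$. It follows that

$$
Y\simeq J\mathcal{XVX}J^\dagger,\qquad W\simeq J\mathcal WJ^\dagger,\qquad G\mathcal W+\mathcal WG=\mathcal{XVX}.
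$$

The slow–slow blocks have relative errors $O(\sqrt\varepsilon)$. The other blocks are $O(1)$ for $X$, and $O(1/\varepsilon)$ for $Y$ and $W$. Equation (15) then gives $\sigma=\sigma_c+O(\varepsilon^{-3/2})$, where $\sigma_c=\frac12\operatorname{tr}(\mathcal V^\dagger\mathcal W)$.

Using $\mathcal X_2\Omega\mathcal X_2=(\det\mathcal X_2)\,\Omega$ and $G_2\Omega+\Omega G_2=(\beta+2p)\,\Omega$, we find

$$
\begin{aligned}
\sigma_c(\beta,p)&=2p\left(\frac{\det\mathcal X_2}{\beta+2p}+\frac8\beta\langle e|(G_2+\beta)^{-1}\mathcal X_2|e\rangle\right)\\
&=\frac{32p}{(\beta+2p)(\beta-p)}\left(\frac{p}{(\beta+2p)^2}+\frac{100\beta^2+21\beta p+121p^2}{81\beta\,(\beta^2+2\beta p-p^2)}\right).
\end{aligned}\tag{18}
$$

This function is positive, because $\beta>p$, and homogeneous of degree $-2$. We change variable from $x$ to $p/\varepsilon$ in Eq. (12). SM III justifies taking the limit under the integral, which proves (4c) with

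$$
\mathcal A(\mathrm{Pe})=\frac1{\mathrm{Pe}^2}\int_0^\infty\sigma_c\!\left(1+\Big(\frac{10}9+\frac2{\mathrm{Pe}^2}\Big)p,\;p\right)dp .\tag{19}
$$

At small Pe, $\mathcal A\simeq\frac{400}{81}\mathrm{Pe}^2$. At $\mathrm{Pe}=0$, Eq. (13) gives only $\Sigma\sim\frac{80}9\ln(1/\varepsilon)$.

The stronger divergence is a mode-coupling effect in the sense of Kawasaki [14], here made possible by activity. Gradients of density and nematic order generate local polarization, and nematic torques convert it into a net polarization. This part of $\mu$ lives as long as the nearly critical fluctuations do.

Equations (4b) and (4c) also imply nonmonotonic behavior. Fix any $\gamma_1\in(0,4)$ and take Pe large enough. Then $\Sigma$ vanishes at $\gamma=0$, is negative at $\gamma_1$, and tends to $+\infty$ as $\gamma\to4$.

***Conclusion.*** We have computed the leading fluctuation correction to the polar mass of moving particles with finite-range nematic alignment. It supports the enhancement of persistence found in Ref. [4] for slow particles and near the instability, and it shows that the effect reverses for fast particles. The predictions contain no adjustable parameter and can be tested by measuring $n(\tau-1)$ at large $n$.

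The expansion requires at least $|\Sigma|\ll n$, so it does not describe the transition itself. Nor does it cover the disordered states at $\gamma>4$ simulated in Ref. [4]. Our $\tau$ is the collective persistence time, which need not equal that of a tagged particle when $v_0>0$. Including repulsive forces remains open, and would show whether nematic torques can also delay motility-induced phase separation.

---

## Supplemental Material

Constants $C$ and $c_0>0$ may change from line to line. Throughout, $|g|\le\gamma<4$, except where SM IV includes $\gamma=4$.

### I. Solvability and uniform bounds

Let $\|\cdot\|$ be the Hilbert–Schmidt norm. The Hermitian part of $A$ is diagonal, with entries $d_m=m^2+\kappa-g\delta_{|m|,2}$. We have $d_0\ge0$, and $d_m\ge\Lambda\equiv\min(1,4-g)$ for $m\ne0$. For any matrix $Q$,

$$
\operatorname{Re}\operatorname{tr}(Q^\dagger\mathcal LQ)=\sum_{l,m}(d_l+d_m)|Q_{lm}|^2 .\tag{S1}
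$$

As the dynamics dictates, $\mathcal L^{-1}$ means $\int_0^\infty e^{-t\mathcal L}dt$.

*Bound on $X$.* The matrix $X/g=2\int_0^\infty e^{-At}Pe^{-A^\dagger t}dt$ is positive. Differentiating $|e^{-At}v|^2$ gives

$$
2\sum_md_m\int_0^\infty|\langle m|e^{-At}|v\rangle|^2dt\le|v|^2,
$$

and the same holds for $A^\dagger$. Taking $v=|2\rangle$ and $v=|{-2}\rangle$ for $A$ gives $\sum_{m\ne0}X_{mm}/g\le2/\Lambda$. Taking $v=|0\rangle$ for $A^\dagger$ gives $X_{00}/g\le1/\Lambda$. Hence $\|X\|\le3|g|/\Lambda$. Applying Eq. (S1) to Eq. (7) then gives $\|MX\|+\|XM\|\le C|g|/\Lambda$.

*Symmetry.* Define $(\mathcal RQ)_{lm}=(-1)^{l-m}Q_{-m,-l}$. This map reverses products and sends

$$
T\to-T,\quad M\to-M,\quad P\to P,\quad A\to A^\dagger,\quad B\to-\tilde B,\quad V\to-V.
$$

It therefore commutes with $\mathcal L$. The matrix $X$ is even under $\mathcal R$, and the sources in Eq. (11) are odd. Odd matrices have $Q_{00}=0$, so on them Eq. (S1) is at least $\Lambda\|Q\|^2$. Equations (11) thus have unique odd solutions, and

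$$
\|Y\|\le\|Z+SVS+2(MTX-XTM)\|,\qquad \|W\|\le\|Y+Z\|/\Lambda .\tag{S2}
$$

At fixed $\gamma$, the norms of $X$, $Y$ and $W$ are all $O(|g|)$, which gives $|\sigma|\le C_\gamma g^2$.

*Small $q$.* The transport part of $\mathcal L$ has norm at most $2q$. Each entry of $X$ other than $X_{00}$ therefore differs from its value at $q=0$ by $O(|g|q)$. The $(2,1)$ and $(3,2)$ entries of the sources in Eq. (11) do not involve $X_{00}$. The same estimate thus holds for these entries of $Y$ and $W$, and $\sigma=\sigma|_{q=0}+O(g^2q)$.

### II. Proof of Eq. (16)

We use complex deformation, an idea from resonance theory [15].

*Analyticity.* Equations (7) and (11) express $(l^2+m^2)Q_{lm}$ through the source, $Q_{lm}$ itself and its four neighbors, with bounded coefficients. Iterating shows, successively for $Q=X,Y,W$, that the entries decay faster than any exponential. The kernels are therefore entire. We may impose the equations, and compute all averages, on the contour

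$$
\theta=y+\tfrac i2\sin y,\qquad \theta'=y'-\tfrac i2\sin y',\qquad y,y'\in[0,2\pi).
$$

On it,

$$
\operatorname{Re}(ib)=\sin y\,\sinh\frac{\sin y}2+\sin y'\,\sinh\frac{\sin y'}2\ \ge\ \tfrac12(\sin^2y+\sin^2y').\tag{S3}
$$

*Coercivity.* In this section $\|\cdot\|$ is the $L^2(dy\,dy')$ norm. Define

$$
\omega=q(\sin^2y+\sin^2y')+\sqrt q,\qquad \|f\|_*^2=\|\nabla f\|^2+\|\sqrt\omega f\|^2 .
$$

The real part of $(d\theta/dy)^{-2}$ is bounded below by a positive constant, and $P$ and $P'$ are bounded on the contour. The diffusion and alignment terms thus contribute at least $c_0\|\nabla f\|^2-C\|f\|^2$ to $\operatorname{Re}(f,\mathcal Lf)$. We combine this with Eq. (S3) and the harmonic-oscillator bound $\|\partial_yf\|^2+q\|f\sin y\|^2\ge c_0\sqrt q\,\|f\|^2$. For large $q$ we obtain $\operatorname{Re}(f,\mathcal Lf)\ge c_0\|f\|_*^2$.

Consequently, if $\mathcal Lf=h$ or $(\mathcal L+1)f=h$, then

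$$
\|f\|_*\le C\|h/\sqrt\omega\|,\qquad \|f\|\le q^{-1/4}\|f\|_*\le Cq^{-1/2}\|h\|.\tag{S4}
$$

This gives $\|X\|\le C|g|q^{-1/2}$ and $\|\nabla X\|\le C|g|$. The source of $Y$ is then $O(|g|)$, so $\|Y\|\le C|g|q^{-1/2}$. Hence $\mathcal LW=Z_1+h$ with $\|h\|\le C|g|q^{-1/2}$. Since $Z_1$ is bounded and $\int\omega^{-1}\le C\ln q/q$,

$$
\|W\|_*\le C|g|\,(\ln q/q)^{1/2}.\tag{S5}
$$

*Leading term.* On the contour, $b$ vanishes only at $(0,0)$ and $(\pi,\pi)$. At distance $\varrho$ from these points, $|b|\ge c_0\varrho^2$ and $\Phi=O(\varrho^2)$. Thus $\Phi/b$ is bounded, with gradient $O(1/\varrho)$.

Let $\chi$ be a smooth cutoff equal to $0$ for $\varrho<q^{-1/4}$ and to $1$ for $\varrho>2q^{-1/4}$. Set $U=\chi\Phi/(iqb)$, so that

$$
\|U\|\le C/q,\qquad \|\nabla U\|\le C\sqrt{\ln q}/q,\qquad \|(1-\chi)\Phi\|\le Cq^{-3/4}.
$$

Multiply $\mathcal LW=Z_1+h$ by $U$, average, and integrate the diffusion term by parts. This gives

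$$
\big|[\Phi W]-[UZ_1]\big|\le C\Big(\|\nabla U\|\,\|\nabla W\|+\|U\|\,(\|h\|+\|W\|)+\|(1-\chi)\Phi\|\,\|W\|\Big).
$$

By Eqs. (S4) and (S5), the right side is $O(|g|q^{-3/2}\ln q)$. Removing $\chi$ from $[UZ_1]$ costs $O(|g|q^{-3/2})$.

Finally, $|\nu+ib|\ge|b|$ on the contour, so dominated convergence gives $[\Phi Z_1/(ib)]=\lim_{\nu\to0^+}[\Phi Z_1/(\nu+ib)]$. For $\nu>0$ the contour can be returned to real angles, because $\operatorname{Re}(ib)\ge0$ throughout the deformation. This proves Eq. (16).

### III. Domination near the instability

Fix $\mathrm{Pe}>0$ and a small $x_0>0$. For $x>x_0$, $\Lambda$ stays bounded away from zero as $\gamma\to4$. By SM I, this range contributes $O(1)$ to $\Sigma$. For $x\le x_0$, we have $\Lambda\ge c_0(\varepsilon+x^2)$ and $q\le C\sqrt\Lambda$.

Write $Q_f=Q-\Pi Q\Pi$. On the entries of $Q_f$ we have $d_l+d_m\ge1$. Hence $\mathcal LQ=h$ implies

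$$
\|Q_f\|\le\|h_f\|+2q\|Q\| .\tag{S6}
$$

From $\|X\|\le C/\Lambda$ we get $\|X_f\|\le C\Lambda^{-1/2}$. Since $\Pi V\Pi=0$, it follows that $\|SVS\|\le C\Lambda^{-3/2}$. Equation (S2) then gives $\|Y\|\le C\Lambda^{-3/2}$ and $\|W\|\le C\Lambda^{-5/2}$. A second use of Eq. (S6) gives $\|W_f\|\le C\Lambda^{-2}$.

Both $W_{21}$ and $W_{32}$ belong to $W_f$, so $\varepsilon^2|\sigma|\le C(1+x^2/\varepsilon)^{-2}$. This bound is integrable in $x^2/\varepsilon$, and dominated convergence yields Eq. (19).

### IV. Independent check for fully connected spins

Let $z=N^{-1}\sum_je^{2i\theta_j}$, $z_4=N^{-1}\sum_je^{4i\theta_j}$ and $u=e^{i\theta_1}$. The dynamics is reversible with respect to the weight $e^{\gamma N|z|^2/4}$. Its generator $-H$ satisfies $(f,Hf)=\sum_j\langle|\partial_jf|^2\rangle$.

*Exact statements.* Each separate flip $\theta_j\to\theta_j+\pi$ is a symmetry, so $C(t)=(u,e^{-Ht}u)$. The spectral measure of $u$ has mass $1$ and mean $(u,Hu)=1$. Hence $C$ is log-convex, with $C(0)=1$ and $\dot C(0)=-1$. This proves $-\dot C/C\le1$.

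Given the other angles, the density of $\theta_1$ varies by at most a factor $e^{\gamma}$. Functions that are odd under the flip of $\theta_1$ satisfy $\int|\partial_1f|^2d\theta_1\ge\int|f|^2d\theta_1$. Therefore $H\ge e^{-\gamma}$ on such functions, uniformly in $N$.

Direct calculation gives $Hu=u-F$, with $F=\frac\gamma2(z\bar u-\bar zu^3)$. Since $(u,Hu)=1$, we have $(u,F)=0$. Using $H^{-1}u=u+H^{-1}F$ twice gives

$$
\tau=1+(F,H^{-1}F),\tag{S7}
$$

an identity of a type familiar for reversible diffusions [16].

*Large $N$.* Take the trial function

$$
\psi=\frac\gamma2\left(\frac{z\bar u}{5-\gamma}-\frac{\bar zu^3}{13-\gamma}\right).
$$

We have $Hz=(4-\gamma)z+\gamma\bar zz_4$ and $Hu^m=m^2u^m+O(|z|)$, and the cross derivatives are $O(1/N)$. Hence $H\psi=F+R$, with $|R|\le C(|z|^2+|z||z_4|+1/N)$. Moreover,

$$
(F,H^{-1}F)=(F,\psi)-(\psi,R)+(R,H^{-1}R).\tag{S8}
$$

To estimate the moments, introduce a complex Hubbard–Stratonovich field $h$, with density proportional to $\exp\{-N(|h|^2/\gamma-\ln I_0(|h|))\}$. Given $h$, the angles are independent with weight $\exp\operatorname{Re}(\bar he^{2i\theta})$. Given the angles, $h$ is Gaussian, so that $\langle|h|^2\rangle=\gamma^2\langle|z|^2\rangle/4+\gamma/N$.

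For $\gamma\le4$, the density of $h$ has its unique maximum at $0$, and $\ln I_0(r)=r^2/4-r^4/64+O(r^6)$. Laplace's method shows that $h$ is $O(\delta)$ in every fixed moment norm, with $\delta=N^{-1/2}$ for $\gamma<4$ and $\delta=N^{-1/4}$ for $\gamma=4$. Conditional independence gives the same bound for $z$ and $z_4$.

By exchangeability, $\langle\bar z^2u^4\rangle=\langle\bar z^2z_4\rangle=O(\delta^3)$. Equations (S7) and (S8) now give

$$
\tau=1+\frac{\gamma^2\langle|z|^2\rangle}4\left(\frac1{5-\gamma}+\frac1{13-\gamma}\right)+O(\delta^3).
$$

For $\gamma<4$, $\langle|z|^2\rangle=4/[N(4-\gamma)]+O(N^{-2})$, which proves Eq. (14). At $\gamma=4$, $\langle|h|^2\rangle=8/\sqrt{\pi N}+O(1/N)$, and the divergence of Eq. (14) is cut off at

$$
\tau=1+\frac{80}{9\sqrt{\pi N}}+O(N^{-3/4}).
$$
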